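\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tB}{\widetilde{BMO}}
\newcommand{\Red}{\mathcal{R}}

\title[Convex body domination for commutators by conjugation]{Convex body domination for commutators with several matrix symbols: a proof by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convex body domination theorem of Isralowitz, Rivera-R\'ios and S\'aez-Rivas for iterated commutators with several matrix symbols. The commutator is one coefficient of the conjugate of the operator by a product of factors $1+\e_jB_j$ with $\e_j^2=0$, and domination passes through conjugation. This one identity replaces the combinatorial lemmas of the original paper. It also gives the centered and integral forms of the theorem, and two-weight estimates which include a bound conjectured by those authors.
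\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\mathbb R$ or $\mathbb C$ and $1<p<\infty$. A matrix weight is a measurable function $W$ on $\mathbb R^d$ with values in the positive definite $n\times n$ matrices over $\F$. It defines the norm $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$, and it belongs to $A_p$ when
\[
[W]_{A_p}=\sup_Q\fint_Q\Big(\fint_Q\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx<\infty,
\]
where $Q$ runs over cubes. Singular integrals on these spaces were studied in \cite{TV,V,G}, and this form of the condition comes from \cite{R}. The quantitative theory relies on the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}. This technique writes $Tf$ as a sum of local integral operators with normalized kernels, which may depend on $f$.

Isralowitz, Pott and Rivera-R\'ios \cite{IPRR} and Isralowitz, Pott and Treil \cite{IPT} transferred such domination from $T$ to $[B,T]$ by means of a $2\times2$ block matrix, following an idea from \cite{GPTV}. Integral versions are due to Hyt\"onen \cite{H}, for sums $\sum_ia_iTb_i$ with scalar multipliers, and to Laukkarinen \cite{La}, for one matrix symbol. Sums with matrix multipliers are treated in \cite{CULM}, and \cite{LL} deduces integral convex body domination from scalar sparse bounds. The pointwise theorem for iterated commutators with any number of matrix symbols is the main result of Isralowitz, Rivera-R\'ios and S\'aez-Rivas \cite{IRS}.

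Our purpose is to simplify the proof of that theorem. Coifman, Rochberg and Weiss \cite{CRW} obtained $[b,T]$ as the linear term of $e^{zb}Te^{-zb}$. We replace $z$ by a variable $\e$ with $\e^2=0$, a standard device in algebra. The exponential becomes $1+\e B$, and
\begin{equation}\label{eq:one}
(1+\e B)\,Y\,(1-\e B)=Y+\e[B,Y]
\end{equation}
for every linear operator $Y$ that commutes with $\e$. With one such variable for each symbol, \eqref{eq:one} is all the algebra that is needed.

\section{Main Results}

\subsection{Convex body domination for higher order commutators}

Write $[m]=\{1,\dots,m\}$. Let $\vec B=(B_1,\dots,B_m)$ consist of measurable $n\times n$ matrix functions. For $\sigma=\{i_1<\dots<i_k\}\subset[m]$ and an operator $T$ on $\F^n$-valued functions, put
\[
B_\sigma=B_{i_k}\cdots B_{i_1},\qquad B_{\sigma^t}=B_{i_1}\cdots B_{i_k},\qquad
T_{\vec B,\sigma}=[B_{i_k},\dots[B_{i_1},T]\dots].
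\]
Empty products are the identity, and $T_{\vec B,\varnothing}=T$. We write $\sigma^c=[m]\setminus\sigma$ and $T_{\vec B}=T_{\vec B,[m]}$. Scalar operators act componentwise.

The following is \cite[Theorem 1]{IRS}, with its hypothesis written block by block.

\begin{theorem}\label{th:main}
Let $\Omega\subset\mathbb R^d$ be measurable, let $1\le r\le\infty$, and let $T$ be a linear operator on $\F^n$-valued functions with the following property.
\begin{itemize}
\item[$(P_1)$] For any $2^m$ functions $F_\sigma\in L^r_c(\Omega,\F^n)$, $\sigma\subset[m]$, there are $C>0$, a family $\mathcal G$ of subsets of $\Omega$, and kernels $K_Q:Q\times Q\to\mathcal M_n(\F)$, $Q\in\mathcal G$, with $\|K_Q(x,\cdot)\|_{L^{r'}(dy/|Q|)}\le1$ for a.e.\ $x\in Q$, such that for every $\sigma$ and a.e.\ $x\in\Omega$
\[
TF_\sigma(x)=C\sum_{Q\in\mathcal G}\chi_Q(x)\fint_QK_Q(x,y)F_\sigma(y)\,dy .
\]
\end{itemize}
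Suppose that $B_{\sigma^t}f\in L^r_c(\Omega,\F^n)$ for all $\sigma\subset[m]$. Then, for a.e.\ $x\in\Omega$,
\begin{equation}\label{eq:main}
T_{\vec B}f(x)=C\sum_{Q\in\mathcal G}\chi_Q(x)\sum_{\sigma\subset[m]}(-1)^{m-|\sigma|}B_\sigma(x)\fint_QK_Q(x,y)B_{(\sigma^c)^t}(y)f(y)\,dy,
\end{equation}
where $C$, $\mathcal G$ and $K_Q$ come from a single application of $(P_1)$ to functions determined by $f$ and $\vec B$.
\end{theorem}

Thus any further property that $(P_1)$ guarantees is retained, such as sparseness of $\mathcal G$, uniformity of $C$, or scalar kernels. The last case is \cite[Corollary 2]{IRS}.

In $BMO$ estimates the symbols have to be centered on each $Q$. For $m$-tuples of matrices $\vec A$ and $\vec B$, put
\[
\Delta_\sigma(\vec A,\vec B)=\sum_{\alpha\subset\sigma}(-1)^{|\sigma|-|\alpha|}A_\alpha B_{(\sigma\setminus\alpha)^t}.
\]
For scalars this is $\prod_{j\in\sigma}(a_j-b_j)$.

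\begin{corollary}\label{cor:center}
In Theorem \ref{th:main}, choose any $m$-tuple of constant matrices $\vec A_Q$ for each $Q\in\mathcal G$. Then the sum over $\sigma$ in \eqref{eq:main} equals
\[
\sum_{\alpha\sqcup\beta\sqcup\gamma=[m]}\Delta_\alpha(\vec B(x),\vec A_Q)\fint_Q\big(K_Q(x,y)\big)_{\vec A_Q,\beta}\,\Delta_\gamma(\vec A_Q,\vec B(y))f(y)\,dy .
\]
\end{corollary}

If the kernels or the centers are scalar, only the terms with $\beta=\varnothing$ remain. These two cases give \cite[Corollaries 4 and 1]{IRS}, respectively.

For the integral form, $\cb{F}_{r,Q}$ is the set of averages $\fint_Q\varphi F$ with $\varphi$ scalar and $\|\varphi\|_{L^{r'}(dy/|Q|)}\le1$. A product of two such sets means the supremum of $|\langle u,v\rangle|$ over their elements. The next result is \cite[Theorem 3]{IRS}.

\begin{theorem}\label{th:form}
Let $1\le r,s\le\infty$ and let $T$ be a scalar linear operator. Suppose that for all $F\in L^r_c(\Omega,\F^{2^mn})$ and $H\in L^s_{loc}(\Omega,\F^{2^mn})$ there are $C>0$ and a family $\mathcal G$ such that
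\begin{equation}\label{eq:P2}
\int_\Omega|\langle TF,H\rangle|\le C\sum_{Q\in\mathcal G}|Q|\,\cb{F}_{r,Q}\cb{H}_{s,Q}.
\end{equation}
If $B_{\sigma^t}f\in L^r_c(\Omega,\F^n)$ and $(B_\sigma)^*g\in L^s_{loc}(\Omega,\F^n)$ for all $\sigma$, then
\[
\int_\Omega|\langle T_{\vec B}f,g\rangle|\le C\sum_{Q\in\mathcal G}|Q|\,
\cb{(B_{(\sigma^c)^t}f)_\sigma}_{r,Q}\,\cb{((-1)^{m-|\sigma|}(B_\sigma)^*g)_\sigma}_{s,Q},
\]
with $C$ and $\mathcal G$ given by a single application of \eqref{eq:P2}.
\end{theorem}

\subsection{Quantitative weighted estimates}

Here $T$ is a scalar linear operator and $\phi$ is an increasing function such that
\begin{equation}\label{eq:H}
\|T\|_{L^p(W)\to L^p(W)}\le\phi([W]_{A_p})\quad\text{for all $W\in A_p$ of size $2^mn$.}
\end{equation}
The weights $U,V\in A_p$ have size $n$, the symbols are locally integrable, and $a=\max\{[U]_{A_p},[V]_{A_p}\}\geq 1$. The $BMO$ quantities are those of \cite{IRS} and are recalled in Section \ref{sec:prelim}. We first recover \cite[Theorem 5]{IRS}.

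\begin{theorem}\label{th:weights}
For $Z\in\{U,V\}$ let
\[
\beta_Z=\max\Big\{\max_{\sigma\ne\varnothing,[m]}\|\vec B\|_{\tB^p_{Z,Z,\sigma}}^{1/|\sigma|},\ \max_{\sigma\ne\varnothing}\|\vec B\|_{\tB^p_{V,U,\sigma}}^{1/|\sigma|}\Big\}.
\]
Then $\|T_{\vec B}\|_{L^p(U)\to L^p(V)}\le\min\{\beta_U,\beta_V\}^{m/p}\,\phi(3^{mp}a)$.
\end{theorem}

When all the symbols equal one scalar function $b$, we write $T^m_b$ for $T_{\vec B}$.

\begin{theorem}\label{th:bloom}
There is a constant $C$, depending only on $d,n,m,p,\phi$ and $a$, such that
\[
\|T^m_b\|_{L^p(U)\to L^p(V)}\le C\|b\|^m_{BMO^p_{V,U,m}}\le C\|b\|_{BMO}^{m-1}\|b\|_{BMO^p_{V,U,1}} .
\]
\end{theorem}

The bound by the last expression is \cite[Theorem 6]{IRS}, a matrix version of a theorem of Holmes and Wick \cite{HW}. The first inequality is the one conjectured after that theorem in \cite{IRS}, with the power $m$ that homogeneity requires. For scalar weights and Calder\'on--Zygmund operators it was proved in \cite{LOR19}.

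Let us say what has been simplified. The proof of Theorem \ref{th:main} in \cite{IRS} enumerates the subsets of $[m]$, expands $T_{\vec B}$ into $2^m$ terms by induction (Lemma 10 there), and packs these terms into a block row and a block column. The approach of \cite{H,CULM} also starts from an expanded sum. Centering at matrices takes a second induction and a resummation (Lemmas 3 and 2 of \cite{IRS}). All of these steps are replaced here by \eqref{eq:one}.

The original proof of Theorem \ref{th:main} is not long, and we apply $(P_1)$ to the same functions, up to sign. The saving is therefore greatest for the centered form and the weighted estimates. We also point out that, once its weights are removed, the block matrix in the proof of \cite[Theorem 5]{IRS} is the matrix of our conjugating factor. What we add is its factorization into $m$ elementary factors. We do not revisit the estimates of \cite{IRS} for rough kernels or Orlicz bumps.

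Section \ref{sec:prelim} fixes notation, Section \ref{sec:key} contains the key lemma, and Section \ref{sec:BMO} proves a John--Nirenberg inequality that is needed only for Theorem \ref{th:bloom}. The main results are proved in Section \ref{sec:proofs}. The proof of Theorem \ref{th:main} consists of Lemma \ref{lem:key} and the first paragraph of Section \ref{sec:dom}, and it uses no outside result.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Matrix weights}

For $W\in A_p$ and a cube $Q$ there are positive definite reducing matrices with
\[
|\Red_{Q,W}e|\simeq\Big(\fint_Q|W^{1/p}e|^p\Big)^{1/p},\qquad
|\Red'_{Q,W}e|\simeq\Big(\fint_Q|W^{-1/p}e|^{p'}\Big)^{1/p'}\qquad(e\in\F^n).
\]
Summing over columns, the same equivalences hold with a matrix in place of $e$. We use the following standard facts \cite{V,G,R}. First, $[W]_{A_p}\ge1$ and
\begin{equation}\label{eq:red}
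\|\Red_{Q,W}\Red'_{Q,W}\|\lesssim[W]_{A_p}^{1/p},\qquad\|\Red_{Q,W}^{-1}(\Red'_{Q,W})^{-1}\|\lesssim1 .
\end{equation}
Second, for $e\ne0$ the scalar weights $|W^{1/p}e|^p$ and $|W^{-1/p}e|^{p'}$ lie in $A_p$ and $A_{p'}$, with constants controlled by $[W]_{A_p}$. By H\"older's inequality, each of these scalar weights $w$ then satisfies
\begin{equation}\label{eq:Ainf}
w(Q)\lesssim w(E)\quad\text{whenever }E\subset Q\text{ and }|E|\ge|Q|/2 .
\end{equation}

For matrix symbols, $\|\vec B\|_{\tB^p_{V,U,\sigma}}$ denotes
\[
\sup_Q\fint_Q\Big(\fint_Q\|V^{1/p}(x)\Delta_\sigma(\vec B(x),\vec B(y))U^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx .
\]
This quantity is homogeneous of degree $p|\sigma|$ in $\vec B$. It equals $[U]_{A_p}$ when $\sigma=\varnothing$ and $V=U$. If $\vec B=(b,\dots,b)$ and $\sigma=[m]$, we denote it by $\|b\|_{\tB^p_{V,U,m}}$. Finally, with $b_Q=\fint_Qb$, put
\[
\omega_Q=\fint_Q|b-b_Q|,\qquad\lambda_Q=\|\Red_{Q,V}\Red_{Q,U}^{-1}\|,\qquad
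\|b\|_{BMO^p_{V,U,m}}=\sup_Q\lambda_Q^{1/m}\omega_Q ,
\]
and $\|b\|_{BMO}=\sup_Q\omega_Q$.

\subsection{Variables of square zero}

Let $\e_1,\dots,\e_m$ be commuting variables with $\e_j^2=0$, and let $\e_\sigma=\prod_{j\in\sigma}\e_j$. We identify $(u_\sigma)_{\sigma\subset[m]}\in\F^{2^mn}$ with the polynomial $\sum_\sigma\e_\sigma u_\sigma$, and $\F^n$ with the constant polynomials. Matrices of size $n$ and operators on $\F^n$-valued functions act on each coefficient, so they commute with the $\e_j$.

\section{The key lemma}\label{sec:key}

\begin{lemma}\label{lem:key}
The product $\Phi_{\vec B}=(1+\e_mB_m)\cdots(1+\e_1B_1)$ has inverse $(1-\e_1B_1)\cdots(1-\e_mB_m)$, and for every linear operator $T$
\[
\Phi_{\vec B}\,T\,\Phi_{\vec B}^{-1}=\sum_{\sigma\subset[m]}\e_\sigma T_{\vec B,\sigma}.
\]
\end{lemma}

\begin{proof}
Taking $Y=1$ in \eqref{eq:one} gives the inverse. Now conjugate $T$ successively by $1+\e_1B_1,\dots,1+\e_mB_m$. By \eqref{eq:one}, step $j$ sends $Y$ to $Y+\e_j[B_j,Y]$. The monomial $\e_\sigma$ arises by choosing the second term exactly at the steps $j\in\sigma$.
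\end{proof}

Multiplying out the products gives
\begin{equation}\label{eq:coef}
\Phi_{\vec B}=\sum_\sigma\e_\sigma B_\sigma,\qquad
\Phi_{\vec B}^{-1}=\sum_\sigma(-1)^{|\sigma|}\e_\sigma B_{\sigma^t},\qquad
\Phi_{\vec A}\Phi_{\vec B}^{-1}=\sum_\sigma\e_\sigma\Delta_\sigma(\vec A,\vec B).
\end{equation}
In particular, when the lemma is applied to a function $f$, the operator $T$ is evaluated only on the functions $\pm B_{\sigma^t}f$.

\section{$BMO$ spaces}\label{sec:BMO}

The next inequality is the difficult direction of \cite[Theorem 8]{IRS}. It is proved there using matrix weighted Littlewood--Paley theory, a Carleson embedding, and truncation of the weights. We reduce it to scalar weights by fixing a direction.

\begin{proposition}\label{prop:JN}
If $U,V\in A_p$, then $\|b\|_{\tB^p_{V,U,m}}\lesssim\|b\|_{BMO^p_{V,U,m}}^{mp}$, with a constant depending only on $d,n,m,p$ and $a$.
\end{proposition}

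The scalar statement is a variant of the weighted John--Nirenberg inequality of \cite{MW}. Its proof uses the sparse bound for oscillations from \cite[Lemma 5.1]{LOR17}, whose short argument we include.

\begin{lemma}\label{lem:scalar}
Let $1<q<\infty$ and let $u,v$ be scalar weights satisfying \eqref{eq:Ainf}. If $\omega_P^q\,v(P)\lesssim u(P)$ for all cubes $P$, then $\int_Q|b-b_Q|^qv\lesssim u(Q)$ for all cubes $Q$.
\end{lemma}

\begin{proof}
Select the maximal dyadic subcubes $P$ of $Q$ with $\fint_P|b-b_Q|>2\omega_Q$. They cover at most half of $Q$ and satisfy $|b_P-b_Q|\le2^{d+1}\omega_Q$. Outside them, $|b-b_Q|\le2\omega_Q$ a.e. Iterating, we obtain a family $\mathcal S$ of dyadic subcubes of $Q$, and disjoint sets $E_P\subset P$ with $|E_P|\ge|P|/2$, such that
\[
|b-b_Q|\le2^{d+1}\sum_{P\in\mathcal S}\omega_P\chi_P\quad\text{a.e.\ on }Q.
\]
Let $g\ge0$ have norm one in $L^{q'}(v)$, and put $g_P=v(P)^{-1}\int_Pgv$. By H\"older's inequality and \eqref{eq:Ainf},
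\begin{align*}
\int_Q|b-b_Q|\,gv&\lesssim\Big(\sum_{P\in\mathcal S}\omega_P^qv(P)\Big)^{1/q}\Big(\sum_{P\in\mathcal S}g_P^{q'}v(P)\Big)^{1/q'}\\
&\lesssim\Big(\sum_{P\in\mathcal S}u(E_P)\Big)^{1/q}\Big(\sum_{P\in\mathcal S}g_P^{q'}v(E_P)\Big)^{1/q'}.
\end{align*}
The first factor is at most $u(Q)^{1/q}$. The second is at most the $L^{q'}(v)$ norm of the dyadic maximal function of $g$ with respect to $v$, hence at most $q$. Duality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:JN}]
By homogeneity, assume that $\lambda_P\omega_P^m\le1$ for all $P$. For $e\in\F^n$ we have $|\Red_{P,V}e|\le\lambda_P|\Red_{P,U}e|$. By \eqref{eq:red} we also have
\[
|\Red'_{P,U}e|\le\|\Red'_{P,U}\Red_{P,U}\|\,\|\Red_{P,U}^{-1}\Red_{P,V}\|\,\|\Red_{P,V}^{-1}(\Red'_{P,V})^{-1}\|\,|\Red'_{P,V}e|\lesssim\lambda_P|\Red'_{P,V}e| .
\]
Hence Lemma \ref{lem:scalar} applies, uniformly in $e\neq0$, with $(q,u,v)$ equal to either of
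\[
(mp,\ |U^{1/p}e|^p,\ |V^{1/p}e|^p),\qquad(mp',\ |V^{-1/p}e|^{p'},\ |U^{-1/p}e|^{p'}).
\]
Summing over the columns of a constant matrix $A$, we get
\begin{align}
\fint_Q|b-b_Q|^{mp}\|V^{1/p}A\|^p&\lesssim\|\Red_{Q,U}A\|^p,\label{eq:J1}\\
\fint_Q|b-b_Q|^{mp'}\|U^{-1/p}A\|^{p'}&\lesssim\fint_Q\|V^{-1/p}A\|^{p'}.\label{eq:J2}
\end{align}
As in \cite{IPT,IRS}, split $|b(x)-b(y)|^m\lesssim|b(x)-b_Q|^m+|b(y)-b_Q|^m$ in the definition of $\|b\|_{\tB^p_{V,U,m}}$. After integration in $y$, the first term contributes
\[
\lesssim\fint_Q|b(x)-b_Q|^{mp}\|V^{1/p}(x)\Red'_{Q,U}\|^pdx\lesssim[U]_{A_p},
\]
by \eqref{eq:J1} and \eqref{eq:red}. For the second term, use \eqref{eq:J2} in the variable $y$ with $A=V^{1/p}(x)$. Its contribution is then $\lesssim[V]_{A_p}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Throughout, $\Phi(x)=\Phi_{\vec B(x)}$.

\subsection{Proof of the domination results}\label{sec:dom}

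\begin{proof}[Proof of Theorem \ref{th:main}]
The $2^m$ coefficients of $\Phi^{-1}f$ are $\pm B_{\sigma^t}f\in L^r_c$. Apply $(P_1)$ to them and multiply by $\Phi(x)$. For a.e.\ $x$ this gives
\begin{equation}\label{eq:conj}
(\Phi T\Phi^{-1}f)(x)=C\sum_{Q\in\mathcal G}\chi_Q(x)\fint_Q\Phi(x)K_Q(x,y)\Phi(y)^{-1}f(y)\,dy .
\end{equation}
Take the coefficient of $\e_1\cdots\e_m$. On the left it is $T_{\vec B}f(x)$, by Lemma \ref{lem:key}. On the right it is the right side of \eqref{eq:main}, by \eqref{eq:coef}.
\end{proof}

\begin{remark}
For fixed $x$ we have only applied a linear map between finite-dimensional spaces, and such a map commutes with the sum and the integrals. Neither the measure, the normalization of the averages, nor the nature of the function class played a role. So the same proof gives the abstract version \cite[Theorem 10]{IRS}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:center}]
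Put $\Phi_Q=\Phi_{\vec A_Q}$. The kernel in \eqref{eq:conj} factors as
\[
\big(\Phi(x)\Phi_Q^{-1}\big)\big(\Phi_QK_Q(x,y)\Phi_Q^{-1}\big)\big(\Phi_Q\Phi(y)^{-1}\big).
\]
The coefficients of the outer factors are given by \eqref{eq:coef}, and those of the middle factor by Lemma \ref{lem:key}. Take the coefficient of $\e_1\cdots\e_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:form}]
Put $F=\Phi^{-1}f$ and $H=\Phi^*(\e_{[m]}g)$, with the adjoint taken in $\F^{2^mn}$. By Lemma \ref{lem:key}, $\langle T_{\vec B}f,g\rangle=\langle TF,H\rangle$ pointwise. By \eqref{eq:coef},
\[
F_{\sigma^c}=(-1)^{m-|\sigma|}B_{(\sigma^c)^t}f,\qquad H_{\sigma^c}=(B_\sigma)^*g,
\]
so \eqref{eq:P2} applies. The two vectors in the statement come from $F$ and $H$ by the same signed permutation of coordinates. This leaves the product of the convex bodies unchanged.
\end{proof}

\subsection{Proof of the strong-type estimates}

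The following lemma is the block weight argument of \cite{IPT,IRS}, with the intermediate weights left free.

\begin{lemma}\label{lem:block}
Assume \eqref{eq:H}. Let $W_\sigma$, $\sigma\subset[m]$, be matrix weights with $W_\varnothing=U$ and $W_{[m]}=V$. If $\|\vec B\|_{\tB^p_{W_\tau,W_\sigma,\tau\setminus\sigma}}\le\kappa$ whenever $\sigma\subset\tau\subset[m]$, then $\|T_{\vec B}\|_{L^p(U)\to L^p(V)}\le\phi(3^{mp}\kappa)$.
\end{lemma}

\begin{proof}
Let $D$ multiply the coefficient of $\e_\sigma$ by $W_\sigma^{1/p}$. Define $W=((D\Phi)^*D\Phi)^{p/2}$, so that $|W^{1/p}u|=|D\Phi u|$ for all $u$. Then
\[
\|W^{1/p}(x)W^{-1/p}(y)\|=\|D(x)\Phi(x)\Phi(y)^{-1}D(y)^{-1}\|.
\]
By \eqref{eq:coef}, the $(\tau,\sigma)$ block of the last matrix vanishes unless $\sigma\subset\tau$, in which case it is
\[
W_\tau^{1/p}(x)\Delta_{\tau\setminus\sigma}(\vec B(x),\vec B(y))W_\sigma^{-1/p}(y).
\]
There are $3^m$ such pairs, so Minkowski's inequality gives $[W]_{A_p}\le3^{mp}\kappa$. For $F=\Phi^{-1}f$ we have $|W^{1/p}F|=|U^{1/p}f|$, and Lemma \ref{lem:key} gives
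\[
|V^{1/p}T_{\vec B}f|\le|D\Phi TF|=|W^{1/p}TF|.
\]
Now apply \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weights}]
Take $W_\sigma=Z$ for all $\sigma\ne\varnothing,[m]$. For any $\beta>\beta_Z$, the symbols $\beta^{-1/p}\vec B$ satisfy the hypothesis of Lemma \ref{lem:block} with $\kappa=a$. Their commutator is $\beta^{-m/p}T_{\vec B}$. Let $\beta$ decrease to $\beta_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bloom}]
The second inequality follows from $\lambda_Q\omega_Q^m=\omega_Q^{m-1}\cdot\lambda_Q\omega_Q$. For the first, Proposition \ref{prop:JN} and homogeneity reduce us to proving $\|T_b^m\|_{L^p(U)\to L^p(V)}\lesssim1$ when $\|b\|_{\tB^p_{V,U,m}}\le1$.

We join $U$ to $V$ by weighted geometric means, as in the interpolation results of \cite{BCU,CCE}. For $0\le t\le1$ set
\[
\Lambda=(U^{-1/p}V^{2/p}U^{-1/p})^{1/2},\qquad Z_t=(U^{1/p}\Lambda^{2t}U^{1/p})^{p/2}.
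\]
Then $Z_0=U$, $Z_1=V$ and $|Z_t^{1/p}e|=|\Lambda^tU^{1/p}e|$. Fix $x,y$. Put $h=|b(x)-b(y)|^m$ and $M=U^{1/p}(x)U^{-1/p}(y)$, and for $0\le t\le s\le1$ let
\[
N(s,t)=h^{s-t}\|Z_s^{1/p}(x)Z_t^{-1/p}(y)\|=h^{s-t}\|\Lambda(x)^sM\Lambda(y)^{-t}\|,
\]
with $0^0=1$. Use orthonormal eigenbases of $\Lambda(x)$ for the rows and of $\Lambda(y)$ for the columns, with eigenvalues $\mu_i$ and $\nu_j$. The entries of $h^{s-t}\Lambda(x)^sM\Lambda(y)^{-t}$ then have modulus
\[
h^{s-t}\mu_i^s|M_{ij}|\nu_j^{-t}=|M_{ij}|^{1-s}\big(\mu_i|M_{ij}|\nu_j^{-1}\big)^t\big(h\mu_i|M_{ij}|\big)^{s-t}.
\]
The three exponents are nonnegative and sum to one. The three bases are at most $N(0,0)$, $N(1,1)$ and $N(1,0)$, respectively. Therefore
\[
N(s,t)\le n\big(N(0,0)+N(1,1)+N(1,0)\big).
\]
The terms on the right are the integrands that define $[U]_{A_p}$, $[V]_{A_p}$ and $\|b\|_{\tB^p_{V,U,m}}$.

Take $W_\sigma=Z_{|\sigma|/m}$. Since $\Delta_{\tau\setminus\sigma}(\vec B(x),\vec B(y))=(b(x)-b(y))^{|\tau|-|\sigma|}I_n$, the integrand attached to $\sigma\subset\tau$ in Lemma \ref{lem:block} is $N(|\tau|/m,|\sigma|/m)$. By Minkowski's inequality, that lemma applies with $\kappa=(3n)^pa$, and the proof is complete.
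\end{proof}

\end{document}
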